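\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\V}{\mathcal V}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Proj}{Proj}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\title[Frobenius splittings and standard monomial theory]{Frobenius splittings, standard monomial theory and dissections of Newton-Okounkov bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

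\begin{document}

\begin{abstract}
On a globally $F$-regular projective variety, a Frobenius splitting with residually normal crossings at one point gives rise to a standard monomial theory and a semi-toric degeneration, which respect all compatibly split subvarieties. After subdivision, the simplices of this theory dissect the Newton-Okounkov body of any flag valuation compatible with the splitting.
\end{abstract}

\maketitle

\section{Introduction}
Standard monomial theory and Frobenius splitting lead to many of the same theorems on Schubert varieties. The first is more precise, and the second is available for many more varieties. The aim of this paper is to deduce the first from the second, without any group action, and to relate the resulting standard monomials to Newton-Okounkov bodies.

Standard monomials go back to Hodge \cite{Ho}. They yield degenerations of Grassmann and flag varieties into unions of toric varieties which respect all Schubert subvarieties \cite{DEP,Li,Ch}. For Grassmann varieties, Fang and Littelmann \cite{FL} recovered this degeneration from a finite family of valuations, and observed that the values of the standard monomials triangulate a Newton-Okounkov body. They expected this to be a general phenomenon. The Seshadri stratifications of Chiriv\`i, Fang and Littelmann \cite{CFL} have since provided quasi-valuations and semi-toric degenerations in great generality. In that theory a simplicial complex takes the place of the convex body.

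On the side of Frobenius splittings \cite{MR,BK}, the closest result is due to Knutson \cite{Kn}. If affine space is split by the $(p-1)$-st power of a polynomial with initial term $x_1\cdots x_n$, then all compatibly split subvarieties degenerate to Stanley-Reisner schemes. For other varieties he considers the same condition on a power series expansion at a point. It gives a splitting, but local coordinates do not define a degeneration.

In characteristic zero, Gross, Hacking, Keel and Kontsevich \cite{GHKK} construct bases and toric degenerations from cluster structures. Blum and Liu \cite{BL} use the minimal model program to find bases adapted to all log canonical places of a Calabi-Yau pair. Our Lemma~\ref{Lem:basis} is an elementary analogue of their theorem in characteristic $p$, and degenerating along several valuations at once is also their method.

Let us describe our result. Let $X=\Proj R$ be of dimension $n$, where $R$ is a strongly $F$-regular graded domain, and let $\vp$ be a graded splitting of $R$. A valuation $w$ is \emph{compatible} if $p\,w(\vp(f))\ge w(f)$ for all $f$. We assume that one flag valuation is compatible. This covers, for instance, every ample line bundle on a smooth Fano variety which has an anticanonical divisor with $n$ transversal smooth components through some point.

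We construct a finite simplicial complex $\Delta$, a finitely generated monoid $\Gamma_\sigma$ for each simplex $\sigma$, and a basis $\{\theta_\gamma\}$ of $R$ indexed by the union of these monoids, such that
$$
\theta_\gamma\theta_{\gamma'}=c\,\theta_{\gamma+\gamma'}+\text{larger terms},
$$
where $c\ne0$ exactly when $\gamma$ and $\gamma'$ lie over a common simplex (Theorem~\ref{Thm:main}). This gives a standard monomial basis and a flat degeneration of $X$ into a reduced union of toric varieties. Both restrict to every compatibly split subvariety (Corollary~\ref{Cor:SMT}).

For any compatible flag valuation, the complex can be chosen so that its maximal simplices are mapped unimodularly onto a dissection of the Newton-Okounkov body. The body is therefore a rational polytope, even when the value semigroup is not finitely generated (Theorem~\ref{Thm:NO}). If one such semigroup is saturated, then $X$ and all its compatibly split subvarieties have squarefree initial ideals in a suitable embedding (Theorem~\ref{Thm:SR}). Two examples show that the maps on the simplices need not glue, and that saturation is not automatic.

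As in \cite{FL}, the degeneration comes from finitely many valuations. We have no straightening law to start from, so the main task is to prove that the degenerate algebra is finitely generated and has toric components. The key step is a version of Dirichlet's approximation theorem for elements of $R$, proved by counting free summands of Frobenius push-forwards. It bounds the number of valuations which can restrict to linear forms on the weight lattice of a component. If that lattice has rank at most $n$, there are more compatible valuations than the bound allows. Diophantine approximation was linked to $F$-regularity, in the case of monoid algebras, by Datta, Schwede and Tucker \cite{DST}.

Sections~\ref{Sec:split} and \ref{Sec:AW} introduce compatible valuations and the associated graded algebras. The weight cones and the minimal primes of these algebras are studied in Sections~\ref{Sec:cones} and \ref{Sec:primes}, and the counting argument follows in Section~\ref{Sec:toric}. Standard monomials are constructed in Section~\ref{Sec:SMT} and compared with Newton-Okounkov bodies in Section~\ref{Sec:NO}. Section~\ref{Sec:outlook} contains complements and open questions.

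\section{Frobenius splittings and compatible valuations}\label{Sec:split}

\subsection{Splittings}
Let $k$ be an algebraically closed field of characteristic $p>0$. Let $R=\bigoplus_{m\ge0}R_m$ be a finitely generated graded domain with $R_0=k$, of dimension $d=n+1\ge2$, and put $X=\Proj R$. We normalise the grading so that the fraction field $K$ contains a homogeneous element $z_0$ of degree one. Then $K=k(X)(z_0)$ and $[K:K^{p^e}]=p^{ed}$.

An additive map $\psi$ is \emph{$p^{-e}$-linear} if $\psi(f^{p^e}g)=f\psi(g)$. Such a map $R\to R$ extends uniquely to $K$. A \emph{splitting} of a ring is a $p^{-1}$-linear endomorphism sending $1$ to $1$, and an ideal is \emph{compatible} if it is mapped into itself. Compatible ideals are radical, and their sums are compatible. In particular, a split ring is reduced. Its minimal primes are compatible, because each element of a minimal prime $P$ is annihilated by an element outside $P$.

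Throughout the paper we fix a splitting $\vp$ of $R$ with $\vp(R_m)\subseteq R_{m/p}$, where $R_{m/p}=0$ if $p\nmid m$. Every $p^{-e}$-linear map $K\to K$ is of the form $f\mapsto\vp^e(hf)$ with $h\in K$. We also assume throughout that $R$ is \emph{strongly $F$-regular}: for each nonzero $c\in R$ there are $e\ge1$ and a $p^{-e}$-linear map $R\to R$ sending $c$ to $1$.

\subsection{Valuations}
All valuations of $K$ are trivial on $k$. A valuation $w$ is \emph{homogeneous} if $w(\sum f_m)=\min w(f_m)$ for $f_m\in R_m$.

\begin{definition}
A valuation $w$ of $K$ is \emph{compatible} if $p\,w(\vp(f))\ge w(f)$ for all $f\in K$. We denote by $\V$ the set of homogeneous compatible valuations with values in $\Z$.
\end{definition}

It suffices to test compatibility on $R$, since $\vp(f/g)=\vp(fg^{p-1})/g$. The lowest degree of an element of $R$ defines a valuation $\deg\in\V$.

Let $z_1,\ldots,z_n$ be regular parameters at a smooth closed point of a variety birational to $X$. They embed $K$ into the fraction field of $k[[z_0,\ldots,z_n]]$. Taking the lexicographically smallest exponent of a power series defines a homogeneous valuation $v:K^*\to\Z^d$, which we call a \emph{flag valuation}. It is surjective, it has one-dimensional leaves, and its first coordinate is $\deg$. Clearing denominators in a set of generators of $R$ shows that each coordinate of $v$ is bounded below on $R_m\setminus\{0\}$ by a constant times $m$.

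\begin{definition}
The splitting $\vp$ has \emph{full rank} if some flag valuation is compatible.
\end{definition}

For $\lambda\in\Z_{>0}^d$, let $w_\lambda$ be the valuation which sends a power series to the least value of $\langle\lambda,\alpha\rangle$ over its exponents $\alpha$. It is homogeneous, and $|w_\lambda(h)|=O(|\lambda|)$ for each fixed $h\in K^*$. Here and below $|\cdot|$ is the maximum norm.

\begin{lemma}\label{Lem:cone}
Let $v$ be a compatible flag valuation and let $H\subset K^*$ be finite. There is a nonempty open cone $U\subseteq\RR^d_{>0}$ such that all $\lambda\in U\cap\Z^d$ and $h,h'\in H$ satisfy:
$$
w_\lambda\in\V,\qquad w_\lambda(h)=\langle\lambda,v(h)\rangle,\qquad v(h)<v(h')\Rightarrow w_\lambda(h)<w_\lambda(h').
$$
\end{lemma}
\begin{proof}
The monomials $z^\alpha$ with $0\le\alpha_i<p$ form a basis of $K$ over $K^p$, and
$w_\lambda(\sum g_\alpha^pz^\alpha)=\min w_\lambda(g_\alpha^pz^\alpha)$. So $w_\lambda$ is compatible as soon as $w_\lambda(\vp(z^\alpha)^p)\ge w_\lambda(z^\alpha)$ for these $\alpha$. Add the $z^\alpha$ and the nonzero $\vp(z^\alpha)^p$ to $H$. The first property then follows from the other two.

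A power series has finitely many componentwise minimal exponents. Hence the last two properties are implied by finitely many conditions $\langle\lambda,\delta\rangle>0$ with $\delta$ lexicographically positive. These hold for $\lambda=(t^n,\ldots,t,1)$ with $t\gg0$.
\end{proof}

The hypothesis on the local expansion in the next statement is a form of the residually normal crossings condition, see \cite[Section 1.3]{BK}.

\begin{proposition}\label{Prop:geom}
Let $X$ be smooth and projective. Let $\tau$ be a section of $\omega_X^{-1}$ whose expansion at some point has lexicographically smallest term $z_1\cdots z_n$. Suppose that the zero set of $\tau$ contains the support of an effective ample divisor. Then the section ring of every ample line bundle on $X$ is strongly $F$-regular and has a graded splitting of full rank.
\end{proposition}
\begin{proof}
By \cite[Section 1.3]{BK}, the section $\tau^{p-1}$ defines a $p^{-1}$-linear endomorphism $\vp$ of $\mathcal O_X$. In local coordinates it multiplies by $\tau^{p-1}$ and then sends $z^\alpha$ to $z^{(\alpha-(p-1)(1,\ldots,1))/p}$, or to $0$ if this exponent is not integral. So $\vp(1)$ is a nonzero constant, which we scale to $1$, and $p\,v(\vp(f))\ge v(f)$. The induced splitting of the section ring is given by $\vp(fz_0^{pm})=\vp(f)z_0^m$, and it has full rank.

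For large $e$, the map $\vp^e$ factors through $F^e_*\mathcal O_X(D)$ with $D$ effective and ample. A smooth projective variety which is split along such a divisor is globally $F$-regular, that is, its section rings are strongly $F$-regular \cite[Theorem 3.10]{Sm}.
\end{proof}

\section{The algebras $A_W$}\label{Sec:AW}
Let $V$ be a finite-dimensional subspace of a $k$-algebra with a splitting $\vp$. Suppose that $\vp^e(f^{q-1}g)\in V$ for all $f,g\in V$ and $q=p^e$. Call a function $w:V\setminus\{0\}\to\Z$, extended by $w(0)=\infty$, \emph{admissible} if the sets $\{w\ge j\}$ are subspaces and
\begin{equation}\label{Eq:adm}
w\big(\vp^e(f^{q-1}g)\big)\ge\tfrac{q-1}{q}\,w(f)+\tfrac1q\,w(g).
\end{equation}
Compatible $\Z$-valued valuations are admissible. So is the function with value $1$ on a compatible ideal and $0$ outside it. A basis $\{\theta_i\}$ is \emph{adapted} to $w$ if $w(\sum c_i\theta_i)=\min\{w(\theta_i)\mid c_i\ne0\}$. It is adapted to a subspace if a part of it spans that subspace.

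\begin{lemma}\label{Lem:basis}
The space $V$ has a basis adapted to all admissible functions.
\end{lemma}
\begin{proof}
Consider first finitely many admissible functions $w_1,\ldots,w_s$. For $a\in\Z^s$ put $F^a=\{f\mid w_i(f)\ge a_i\text{ for all }i\}$ and $F^{>a}=\sum_iF^{a+\mathbf e_i}$. Choose a complement $V(a)$ of $F^{>a}$ in $F^a$. Then $F^a=\sum_{b\ge a}V(b)$ for the componentwise order, and it suffices to show that the sum of all $V(a)$ is direct.

Take a nontrivial relation $\sum f_b=0$ with $f_b\in V(b)$, and let $a$ be minimal with $f:=f_a\ne0$. Then $f=\sum_ig_i$ with $w_i(g_i)>a_i$. Hence
$$
f=\vp^e(f^q)=\sum_i\vp^e(f^{q-1}g_i).
$$
By \eqref{Eq:adm}, the $i$-th summand has $w_i>a_i$. For large $e$ it also has $w_j>a_j-1$ for all $j$. So it lies in $F^{a+\mathbf e_i}$, and $f\in F^{>a}$, a contradiction.

It follows that at most $2^{\dim V}$ subspaces are of the form $\{w\ge j\}$ with $w$ admissible. This reduces the general case to the finite one.
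\end{proof}

Applying the lemma to each $R_m$, we fix a homogeneous basis of $R$ adapted to all $w\in\V$ and all homogeneous compatible ideals.

Let $W\subset\V$ be a finite set; such sets will always be assumed to contain $\deg$. For $a\in\Z^W$, let $R(a)$ be the span of the basis elements $\theta$ with $w(\theta)=a_w$ for all $w\in W$. It is finite-dimensional. With $F^a,F^{>a}\subseteq R$ defined as above, consider the graded algebra
$$
A_W=\bigoplus_{a\in\Z^W}F^a/F^{>a}.
$$
We identify it as a vector space with $R=\bigoplus R(a)$. The product in $A_W$ of $f\in R(a)$ and $g\in R(b)$ is then the component of $fg$ in $R(a+b)$. For $W=\{\deg\}$ we recover the ring $R$, and for $W=\{\deg,w\}$ we get a domain.

Since $\vp(F^{pa})\subseteq F^a$ and $\vp(F^{>pa})\subseteq F^{>a}$, the algebra $A_W$ has a splitting $\bar\vp$. It sends $f\in R(pa)$ to the component of $\vp(f)$ in $R(a)$, and it kills the weights not divisible by $p$. Thus $A_W$ is reduced.

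Passing to a component never decreases the value of $w\in\V$. Therefore every $w\in\V$ is admissible on $R(a)\subset A_W$. Likewise, a homogeneous compatible ideal of $R$ is also a compatible ideal of $A_W$.

We do not yet know that $A_W$ is Noetherian. However, its part of degree at most $m$ has dimension $O(m^d)$, so
\begin{equation}\label{Eq:trdeg}
\trdeg_k(A_W/P)\le d\quad\text{for every prime ideal }P.
\end{equation}
If $P$ is homogeneous for the $\Z^W$-grading, as every minimal prime is, put
$$
\Gamma_P=\{a\in\Z^W\mid R(a)\not\subseteq P\}.
$$
This is a monoid. Let $M_P$ be the group and $C_P\subseteq\RR^W$ the convex cone which it generates. We call the rank of $M_P$ the \emph{rank} of $P$. It is at most $\trdeg_k(A_W/P)$.

\section{Weight cones}\label{Sec:cones}

\subsection{Free summands}
We need the positivity of the $F$-signature \cite{AL} with control of valuations. The construction follows a familiar pattern, compare \cite{PT}.

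Choose a $p$-basis $y_1,\ldots,y_d\in R$ of $K$. Let $\pi:K\to K$ be the $p^{-1}$-linear map which sends $y^\alpha$ to $y^{\alpha/p}$ if $p$ divides $\alpha\in\Z^d$, and to $0$ otherwise. Write $\pi(f)=\vp(hf)$. Choose $c_0\in R\setminus\{0\}$ with $c_0h\in R$, and put $c=c_0y_1\cdots y_d$.

By strong $F$-regularity there is a map $\eta(f)=\vp^{e_0}(gf)$, with $g\in K^*$, such that $\eta(R)\subseteq R$ and $\eta(c)=1$. Composing with $\vp$, we can make $q_0=p^{e_0}$ as large as we like without changing $g$. For $w\in\V$ put
$$
\|w\|=|w(gc)|+|w(h)|+\sum_i|w(y_i)|.
$$
For $q=p^e$ and $\beta\in\{0,\ldots,q-1\}^d$ define
$$
\psi_\beta(f)=\eta\big(c\,\pi^e(y^{-\beta}f)\big)=\vp^{e_0+e}\big((gc)^q\,h^{\frac{q-1}{p-1}}\,y^{-\beta}f\big).
$$
As $c^qh^{(q-1)/(p-1)}y^{-\beta}\in R$, we have $\psi_\beta(R)\subseteq R$. For $\alpha\in\{0,\ldots,q-1\}^d$, $f\in K^*$ and $w\in\V$, the two expressions give
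\begin{equation}\label{Eq:psi}
\psi_\beta(y^\alpha)=\delta_{\alpha\beta},\qquad
w\big(\psi_\beta(y^\alpha f)\big)\ge\frac{w(f)}{q_0q}-\frac{\|w\|}{q_0}.
\end{equation}

\subsection{Approximation}
\begin{proposition}\label{Prop:Dirichlet}
For each $W$ there are an integer $N$ and $0<\ve<1$ with the following property. Let $P$ be a homogeneous prime of $A_W$, let $f\in R(b)\setminus P$, and let $t\in\Z[1/p]$ be positive. If $a\in\Z^W$ satisfies $|tb-a|<\ve$, then there are $1\le j\le N$ and $f'\in R(ja)\setminus P$ such that
$$
w(f')\ge jt\,w(f)-\|w\|\quad\text{for all }w\in\V.
$$
\end{proposition}
\begin{proof}
Fix $q_0$ with $\|w\|\le q_0/2$ for all $w\in W$. Put $N=q_0^d$ and $\ve=1/(2N)$. Choose $q$ so large that $l=tq_0q$ is an integer. For $-N\le j\le N$ consider the $q^d\times q^d$ matrix
$$
B^{(j)}=\big(\psi_\beta(y^\alpha f^{jl})\big)_{\beta,\alpha}
$$
over $K$. By \eqref{Eq:psi}, $B^{(0)}$ is the identity, and each entry $x$ of $B^{(j)}$ satisfies
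\begin{equation}\label{Eq:entry}
w(x)\ge jt\,w(f)-\|w\|/q_0\qquad(w\in\V).
\end{equation}
For $w\in W$ the right hand side exceeds $ja_w-1$, so $w(x)\ge ja_w$.

The elements $y^\alpha f^{il}$ with $0\le i\le N$ number $(N+1)q^d>(q_0q)^d$. Hence there is a nontrivial relation $\sum c_{i,\alpha}^{q_0q}\,y^\alpha f^{il}=0$ with $c_{i,\alpha}\in K$. Multiplying it by $f^{-i'l}$ and applying $\psi_\beta$, we see that the block matrix $B=(B^{(i-i')})_{0\le i',i\le N}$ is singular.

Let $r\ge Nt$ be an integer. The entries $\psi_\beta(y^\alpha f^{jl+rq_0q})$ of $f^rB^{(j)}$ lie in $R$, hence in $F^{ja+rb}$. Replace each of them by its class in $F^{ja+rb}/F^{>ja+rb}$. This turns $f^rB$ into a matrix $\bar B$ over $A_W$. All terms in the expansion of its determinant have the same weight. So $\det\bar B$ is the class of $\det(f^rB)$, which is zero.

If all entries of the blocks with $j>0$ were in $P$, then $\bar B$ would be triangular modulo $P$, with diagonal entries $f^r\notin P$. This is impossible. For $j>0$ the entries of $B^{(j)}$ already lie in $F^{ja}$, so one of them has a component $f'\in R(ja)$ outside $P$. The required inequality follows from \eqref{Eq:entry}.
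\end{proof}

\begin{corollary}\label{Cor:cones}
For each $W$ there is a constant $L$ such that, for every homogeneous prime $P$ of $A_W$, the cone $C_P$ is generated by elements of $\Gamma_P$ of norm at most $L$. The monoid $\Gamma_P$ is finitely generated.
\end{corollary}
\begin{proof}
The points $tb$ with $b\in\Gamma_P$ and $0<t\in\Z[1/p]$ are dense in $C_P$. By Proposition~\ref{Prop:Dirichlet}, a lattice point $a$ at distance less than $\ve$ from $C_P$ satisfies $N!\,a\in\Gamma_P$. In particular it lies in $C_P$.

By Dirichlet's theorem there is $L_0$ such that every vector in $\RR^W$ has a multiple, by an integer between $1$ and $L_0$, at distance less than $\ve$ from $\Z^W$. Let $a\in C_P\cap\Z^W$ with $|a|>L_0+1$. Choose $1\le l\le L_0$ and $a'\in\Z^W$ with $\big|\,la/|a|-a'\big|<\ve$. Both $a'$ and $a-a'$ are shorter than $a$, and both are at distance less than $\ve$ from its ray. So they lie in $C_P$.

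Thus $C_P\cap\Z^W$ is generated by vectors of norm at most $L_0+1$, and we can take $L=N!(L_0+1)$. Finally, $k[\Gamma_P]$ lies between the finitely generated algebra $k[N!(C_P\cap\Z^W)]$ and its finite extension $k[C_P\cap\Z^W]$.
\end{proof}

\section{Minimal primes}\label{Sec:primes}
Let $W\subseteq W'$ be finite subsets of $\V$. Write $A=A_W$ and $A'=A_{W'}$. Let $R'(b)$ denote the weight spaces of $A'$, and let $\pr:\Z^{W'}\to\Z^W$ be the projection.

\begin{proposition}\label{Prop:primes}
For each minimal prime $P'$ of $A'$ there is a minimal prime $P$ of $A$ with the following properties:
\begin{enumerate}
\item If $f\in R'(b)\setminus P'$, then $f\notin P$.
\item If $g\in R(a)\setminus P$, then there is $c\in M_{P'}$ with $\pr(c)=a$ and $c_w\ge w(g)$ for all $w\in W'$.
\end{enumerate}
In particular, $\pr(M_{P'})=M_P$.
\end{proposition}
\begin{proof}
\emph{Step 1: construction of $P$.} For $0\ne g\in A$, let $o(g)$ be the least coordinate sum of a weight $b\in\Z^{W'}$ occurring in $g$. Let $\init(g)\in A'$ be the sum of the components which attain it. Put $o(0)=\infty$ and $\init(0)=0$. For nonzero $g,g'$ and their product in $A$ we have $o(gg')\ge o(g)+o(g')$. Equality holds exactly when $\init(g)\init(g')\ne0$ in $A'$, and then this element is $\init(gg')$.

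Let $T\subset A$ be the multiplicative set generated by the sets $R'(b)\setminus P'$. Each $f\in T$ is homogeneous in $A$. It has a componentwise least weight $b\in\Gamma_{P'}$, and $\init(f)\in R'(b)\setminus P'$. Put
$$
u(g)=\sup_{f\in T}\big(o(gf)-o(f)\big)\in\Z\cup\{\infty\}.
$$
The difference $o(gf)-o(f)$ does not decrease when $f$ is multiplied by an element of $T$. If $\init(gf)\notin P'$, it stays constant, and so it equals $u(g)$. If $0\ne\init(gf)\in P'$, then $\init(gf)$ is annihilated by a homogeneous element outside $P'$, because $P'$ is a minimal prime of a reduced graded ring. In that case the difference can be increased.

So $u(g)$ is finite if and only if $\init(gf)\notin P'$ for some $f\in T$. It follows that $u(gg')=u(g)+u(g')$. Also $u(g+g')\ge\min\{u(g),u(g')\}$, and $u(g)$ is the minimum of $u$ over the $\Z^W$-homogeneous components of $g$. Hence $P=\{u=\infty\}$ is a homogeneous prime, and (1) holds.

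For (2), choose $f\in T$, with least weight $b$, such that $\init(gf)\notin P'$. Some weight $b'\in\Gamma_{P'}$ occurs in $gf$. Then $\pr(b')=a+\pr(b)$ and $b'_w\ge w(g)+b_w$ for all $w\in W'$. Take $c=b'-b$.

If homogeneous elements of $A'$ are algebraically independent modulo $P'$, then any nonzero polynomial in them, evaluated in $A$, has its initial form outside $P'$. Therefore
\begin{equation}\label{Eq:compare}
\trdeg_k(A/P)\ge\trdeg_k(A'/P').
\end{equation}

\emph{Step 2: $\trdeg_k(A'/P')\ge d$.} Apply Step 1 with $\{\deg\}$ in place of $W$, so that $A=R$. Given $0\ne g\in R$, choose a map $\psi(x)=\vp^e(hx)$ with $\psi(R)\subseteq R$ and $\psi(g)=1$. Put $q=p^e$ and $C=-\sum_{w\in W'}w(h)$. Checking on each $R'(b)$, we find $q\,o(\psi(x))\ge o(x)-C$ for all $x\in R$. For $x=gf^q$ with $f\in T$ this gives
$$
o(gf)-o(f)\le o(gf^q)-q\,o(f)\le C.
$$
So $u(g)$ is finite, and $u$ extends to a $\Z$-valued valuation of $K$. In the same way, $p\,o(\vp(g)f)\ge o(gf^p)$ shows that $u$ is compatible.

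The rule $g\mapsto\init(gf)/\init(f)$, for any $f\in T$ with $\init(gf)\notin P'$, embeds $\gr_uR$ into the fraction field of $A'/P'$. If $u$ is trivial, we are done. Otherwise let $O$ be its valuation ring, with maximal ideal $\mathfrak m$ and residue field $\kappa$. It suffices to show that $\trdeg_k\kappa\ge d-1$.

We use an argument of Datta and Smith \cite{DS}. If the $x_i\in O$ form a basis of $K$ over $K^p$, then $x\mapsto(\vp(x_ix))_i$ is an injective $p^{-1}$-linear map from $O$ to a finite free $O$-module. Hence $O$ is finite over $O^p$, and so it is free of rank $p^d$. Computing the dimension of $O/\mathfrak m^p$ over $\kappa^p$ gives $p\,[\kappa:\kappa^p]=p^d$. A $p$-basis of $\kappa$ is algebraically independent over the perfect field $k$, which proves the claim.

\emph{Step 3: $P$ is minimal.} By \eqref{Eq:compare} and Step 2, $\trdeg_k(A/P)\ge d$. The quotient by a strictly smaller prime would have transcendence degree at least $d+1$, contrary to \eqref{Eq:trdeg}.
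\end{proof}

\section{A degeneration with toric components}\label{Sec:toric}
From now on we assume that $\vp$ has full rank.

\begin{proposition}\label{Prop:rank}
Let $r<d$, and suppose that all minimal primes of $A_W$ have rank at least $r$. Then there is a finite set $W'$ with $W\subseteq W'\subset\V$ such that all minimal primes of $A_{W'}$ have rank at least $r+1$.
\end{proposition}
\begin{proof}
Let $\ve$ and $L$ be the constants attached to $W$ in Section~\ref{Sec:cones}. Take a cone $U$ as in Lemma~\ref{Lem:cone}, and for a large number $H$ put
$$
W'=W\cup\{w_\lambda\mid\lambda\in U\cap\Z^d,\ |\lambda|\le H\}.
$$
There are $c_1,c_2>0$, independent of $H$, such that $W'$ has at least $c_1H^d$ elements and $\|w\|\le c_2H$ for all of them.

Let $P'$ be a minimal prime of $A_{W'}$ of rank at most $r$, and let $P$ be given by Proposition~\ref{Prop:primes}. Then both primes have rank $r$, and $\pr:M_{P'}\to M_P$ is an isomorphism. The coordinate of $\Z^{W'}$ indexed by $w\in W'$ therefore defines a linear form $\ell_w:M_P\to\Z$.

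\emph{The forms $\ell_w$ are distinct.} Suppose that $\ell_w=\ell_{w'}$. Apply Proposition~\ref{Prop:primes} to $\{\deg,w\}\subseteq W'$. The algebra $A_{\{\deg,w\}}$ is a domain, so its minimal prime is zero. For each basis element $\theta$ we obtain $c\in M_{P'}$ with
$$
w(\theta)=c_w=c_{w'}\ge w'(\theta).
$$
By symmetry $w$ and $w'$ agree on a basis adapted to both. Hence $w=w'$.

\emph{The forms $\ell_w$ are small.} Proposition~\ref{Prop:primes}(2) gives
\begin{equation}\label{Eq:upper}
w(g)\le\ell_w(a)\quad\text{for all }g\in R(a)\setminus P.
\end{equation}
The cone $\pr(C_{P'})$ has full dimension in $M_P\otimes\RR$. Choose $a\in M_P$ such that this cone contains the open ball in $M_P\otimes\RR$ of radius $\ve$ around $a$. The points $x=t\pr(b)$ with $b\in\Gamma_{P'}$ and $0<t\in\Z[1/p]$ are dense in the ball.

For such a point of the ball take $f\in R'(b)\setminus P'$. Then $f\notin P$ and $t\,w(f)=\ell_w(x)$. Proposition~\ref{Prop:Dirichlet}, applied to $W$, and \eqref{Eq:upper} yield
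$$
j\,\ell_w(x)-\|w\|\le w(f')\le j\,\ell_w(a)
$$
for some $j\ge1$. So $\ell_w(x-a)\le\|w\|$ on the ball, and $\ell_w$ has operator norm at most $\|w\|/\ve$.

By Corollary~\ref{Cor:cones}, $M_P$ contains $r$ linearly independent vectors of norm at most $L$. The values of $\ell_w$ on them determine $\ell_w$, and they are integers of absolute value at most $c_2HL/\ve$. We conclude that
$$
c_1H^d\le\#W'\le(2c_2HL/\ve+1)^r.
$$
None of the constants depends on $H$ or $P'$. As $r<d$, no such $P'$ exists when $H$ is large.
\end{proof}

\begin{theorem}\label{Thm:toric}
There is a finite set $W\subset\V$ such that $A_W$ is finitely generated, and every minimal prime $P$ has rank $d$ and satisfies $A_W/P\cong k[\Gamma_P]$ as a graded algebra.
\end{theorem}
\begin{proof}
Start with $W=\{\deg\}$ and apply Proposition~\ref{Prop:rank} $d-1$ times. Then every minimal prime $P$ has rank $d$. By \eqref{Eq:trdeg}, the quotient of two nonzero elements of $A_W/P$ of the same weight is algebraic over $k$, so it is constant. Inverting the nonzero homogeneous elements of $A_W/P$ thus gives the Laurent polynomial ring $k[M_P]$. Hence $A_W/P\cong k[\Gamma_P]$.

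By Corollary~\ref{Cor:cones} this algebra is Noetherian, and its part of degree at most $m$ has dimension at least $(m/L)^d/d!$. Let $P_1,\ldots,P_s$ be distinct minimal primes, and choose homogeneous elements $x_i\in\bigcap_{j\ne i}P_j\setminus P_i$. The image of $A_W$ in $\prod A_W/P_i$ contains $\bigoplus x_i(A_W/P_i)$. Comparing with $\dim R_{\le m}=O(m^d)$ bounds $s$.

So the reduced ring $A_W$ is a submodule of a finite sum of Noetherian modules $A_W/P$. It is Noetherian and positively graded, hence finitely generated.
\end{proof}

\section{Applications to standard monomial theory}\label{Sec:SMT}

\subsection{A complex of cones}
Fix $W$ as in Theorem~\ref{Thm:toric} and put $A=A_W$. Apply Lemma~\ref{Lem:basis} to each $R(a)\subset A$. This gives a new basis $\{\theta_\gamma\mid\gamma\in\Gamma\}$ of $R$. It is still adapted to $\V$ and to the homogeneous compatible ideals of $R$, and it is now also adapted to the minimal primes of $A$. Let $\mu(\gamma)\in\Z^W$ be the weight of $\theta_\gamma$.

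Let $Q$ be a homogeneous prime of $A$, and let $P\subseteq Q$ be a minimal prime. Then $Q/P$ is the monomial prime of $k[\Gamma_P]$ attached to a face of $C_P$, namely $C_Q$. Hence there are finitely many such $Q$. Each of them is compatible and is spanned by basis elements. For $a\in\Gamma_Q$, exactly one basis element of weight $a$ lies outside $Q$. The homogeneous primes containing $Q$ correspond to the faces of the pointed cone $C_Q$.

We glue the cones $C_Q$ along these faces to a complex $\mathcal C$. As a set, $\mathcal C$ is the disjoint union of the relative interiors $C_Q^\circ$.

\begin{lemma}\label{Lem:complex}
The set $\Gamma$ can be identified with $\bigcup_Q\Gamma_Q\subset\mathcal C$ so that $\theta_\gamma\notin Q$ if and only if $\gamma\in C_Q$. Moreover:
\begin{enumerate}
\item $\Gamma_Q$ contains $M_Q\cap C_Q^\circ$.
\item $\theta_{\gamma''}$ occurs in the product of $\theta_\gamma$ and $\theta_{\gamma'}$ in $A$ if and only if $\gamma''$ is the sum of $\gamma$ and $\gamma'$ in some cone $C_P$ containing both.
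\item $\theta_{\gamma'}$ occurs in $\bar\vp(\theta_\gamma)$ if and only if $\gamma=p\gamma'$.
\end{enumerate}
\end{lemma}
\begin{proof}
For the identification we must show that each $\gamma$ determines a unique $Q$ with $\theta_\gamma\notin Q$ and $\mu(\gamma)\in C_Q^\circ$. For existence, take a minimal prime $P$ not containing $\theta_\gamma$ and pass to a face of $C_P$.

Suppose that $Q$ and $Q'$ both qualify. The ideal $Q+Q'$ is spanned by basis elements other than $\theta_\gamma$. It is compatible, hence radical. So it lies in a homogeneous prime $Q''$ with $\theta_\gamma\notin Q''$. The face $C_{Q''}$ contains an interior point of $C_Q$, whence $Q''=Q$. Likewise $Q''=Q'$.

For (1), let $x$ be a homogeneous fraction of $A/Q$ of weight $a\in M_Q\cap C_Q^\circ$. All large multiples of $a$ lie in $\Gamma_Q$. Hence $x=\bar\vp^e(x^{p^e})\in A/Q$ for large $e$. Statements (2) and (3) follow by reducing modulo each minimal prime.
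\end{proof}

\subsection{The quasi-valuation}
Choose a finite arrangement of rational linear hyperplanes in $\RR^W$, including the coordinate hyperplanes, such that every $C_Q$ is a union of its cells. Let $\Sigma$ be a barycentric subdivision, with rational rays, of the fan of this arrangement. The fan of an arrangement is projective, and stellar subdivisions preserve this property. So there is a concave rational function $\omega$, linear on the cones of $\Sigma$, such that $\omega(a+a')=\omega(a)+\omega(a')$ only when $a$ and $a'$ lie in a common cone.

The fan $\Sigma$ subdivides $\mathcal C$ into the cone over a simplicial complex $\Delta$. This is the order complex of the poset of nonzero cells cut out on $\mathcal C$ by the arrangement. Any union of cones $C_Q$ gives a \emph{full} subcomplex, that is, one which contains every simplex whose vertices it contains.

Let $E$ be the set of vertices of $\Delta$, placed in degree one. Barycentric coordinates embed $\Gamma$ into $\Q^E_{\ge0}$. From now on, sums of elements of $\Gamma$ are taken in $\Q^E$ unless a cone $C_Q$ is specified. For a simplex $\sigma\subseteq E$ put $\Gamma_\sigma=\Gamma\cap\Q^\sigma$, and let $M_\sigma$ be the group it generates.

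The functions
$$
\Lambda_1(\gamma)=\sum_{w\in W}\mu(\gamma)_w,\qquad\Lambda_2(\gamma)=\omega(\mu(\gamma))
$$
are linear over each simplex, so they extend to linear forms on $\Q^E$. We order the group $\Q^E$ by comparing first $\Lambda_1$, then $\Lambda_2$, and then lexicographically. Define
$$
\nu:R\setminus\{0\}\to\Q^E,\qquad\nu\Big(\sum c_\gamma\theta_\gamma\Big)=\min\{\gamma\mid c_\gamma\ne0\}.
$$

\begin{theorem}\label{Thm:main}
Let $R$ be a strongly $F$-regular graded domain with a graded splitting $\vp$ of full rank. The complex $\Delta$ and the basis $\{\theta_\gamma\mid\gamma\in\Gamma\}$ of $R$ have the following properties:
\begin{enumerate}
\item $\Delta$ is finite and pure of dimension $n$. The set $\Gamma$ is the union of the $\Gamma_\sigma$. Each $\Gamma_\sigma$ is a finitely generated monoid which spans the cone $\Q^\sigma_{\ge0}$ and contains $M_\sigma\cap\Q^\sigma_{>0}$.
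\item In $R$ we have
$$
\theta_\gamma\theta_{\gamma'}\in c\,\theta_{\gamma+\gamma'}+\sum_{\gamma''>\gamma+\gamma'}k\,\theta_{\gamma''},
$$
where $c\ne0$ if $\supp\gamma\cup\supp\gamma'$ is a simplex, and the first term is absent otherwise. Thus $\nu$ is a quasi-valuation with one-dimensional leaves. It satisfies $p\,\nu(\vp(f))\ge\nu(f)$.
\item The basis is adapted to all valuations in $\V$ and to all compatible flag valuations.
\item For each homogeneous compatible ideal $I\ne R$ there is a full subcomplex $\Delta_I$ such that $I$ is spanned by the $\theta_\gamma$ with $\supp\gamma\notin\Delta_I$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) The maximal cones of $\mathcal C$ have dimension $d$. The interior of $\sigma$ lies in some $C_Q^\circ$, and $\Gamma_\sigma$ is the intersection of $\Gamma_Q$ with the rational cone over $\sigma$. Now use Corollary~\ref{Cor:cones} and Lemma~\ref{Lem:complex}(1).

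(2) If $\theta_{\gamma''}$ occurs in the product, then $\mu(\gamma'')\ge\mu(\gamma)+\mu(\gamma')$ componentwise. Unless equality holds, $\Lambda_1(\gamma'')>\Lambda_1(\gamma+\gamma')$.

The terms with equality are those of the product in $A$. For them, $\gamma''$ is the sum of $\gamma$ and $\gamma'$ in a cone $C_P$. By concavity $\Lambda_2(\gamma'')\ge\Lambda_2(\gamma+\gamma')$. Equality holds only if $\gamma$ and $\gamma'$ lie over a common simplex inside $C_P$, and then $\gamma''=\gamma+\gamma'$. Conversely, if they lie over a common simplex, then $\theta_{\gamma+\gamma'}$ occurs by Lemma~\ref{Lem:complex}(2).

Similarly, by Lemma~\ref{Lem:complex}(3), each $\theta_{\gamma'}$ occurring in $\vp(\theta_\gamma)$ satisfies $p\gamma'=\gamma$ or $\Lambda_1(p\gamma')>\Lambda_1(\gamma)$.

(3) Let $v$ be a compatible flag valuation. Apply Lemma~\ref{Lem:cone} to a basis of $R_m$ with distinct values under $v$. It shows that $v$ defines the same flag of subspaces of $R_m$ as some $w_\lambda\in\V$.

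(4) As a subspace of $A$, the ideal $I$ is a homogeneous compatible ideal. So it is an intersection of homogeneous primes $Q$. Let $\Delta_I$ be the subcomplex given by the union of their cones.
\end{proof}

\subsection{Standard monomials}
Let $G\subset\Gamma$ be the union of the minimal generating sets of the monoids $\Gamma_\sigma$. It is finite. Fix a monomial order on $k[x_\gamma\mid\gamma\in G]$. Call a monomial $x_{\gamma_1}\cdots x_{\gamma_s}$ \emph{standard} if $\gamma_1+\dots+\gamma_s$ is supported on a simplex, and the monomial is the smallest one with this sum. Divisors of standard monomials are standard. We evaluate monomials in $R$ by $x_\gamma\mapsto\theta_\gamma$.

\begin{corollary}\label{Cor:SMT}
Under the assumptions of Theorem~\ref{Thm:main} the following hold.
\begin{enumerate}
\item The standard monomials form a basis of $R$. For each homogeneous compatible ideal $I\ne R$, those supported on $\Delta_I$ give a basis of $R/I$, and the others form a basis of $I$.
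\item There is a flat degeneration of $X$ over $\mathbb A^1$ into a reduced, Frobenius split union of toric varieties $\Proj k[\Gamma_\sigma]$, one for each maximal simplex $\sigma$. It degenerates every $\Proj R/I$ into the reduced union of the $\Proj k[\Gamma_\sigma]$ with $\sigma\in\Delta_I$.
\end{enumerate}
\end{corollary}
\begin{proof}
By Theorem~\ref{Thm:main}(2), $\nu$ maps the standard monomials bijectively onto $\Gamma$, so they form a basis. As $\Delta_I$ is full, a standard monomial not supported on $\Delta_I$ has a factor in $I$. Counting dimensions in each degree gives (1).

The same theorem shows that $\gr_\nu R$ is split and is generated by the classes of the $\theta_\gamma$ with $\gamma\in G$. Killing the classes with $\gamma\notin\Gamma_\sigma$ gives a domain with one-dimensional weight spaces, which is therefore isomorphic to $k[\Gamma_\sigma]$. The kernels of these maps for $\sigma\in\Delta_I$ intersect in $\gr_\nu I$, and this includes the case $I=0$.

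To obtain a family over $\mathbb A^1$ we use the usual argument, see \cite{An,KM}. The finitely many algebras $\gr_\nu R/\gr_\nu I$ are defined in $k[x_\gamma]$ by initial ideals for a weight with values in $\Q^E$. Their Gr\"obner bases involve finitely many comparisons of weights, so a single integral weight gives the same initial ideals.
\end{proof}

\section{Relation to Newton-Okounkov bodies}\label{Sec:NO}

\subsection{Dissections}
Let $v$ be a compatible flag valuation and let $S_v=v(R\setminus\{0\})$ be its value semigroup. It generates the group $\Z^d$. The Newton-Okounkov body \cite{KK,LM} is the convex set
$$
\mathrm{NO}_v=\overline{\{v(f)/m\mid m\ge1,\ 0\ne f\in R_m\}}\subset\{1\}\times\RR^n.
$$
Write $v(\gamma)=v(\theta_\gamma)$. By Theorem~\ref{Thm:main}(3) this is a bijection $\Gamma\to S_v$. Within each monoid $\Gamma_Q$ we have
\begin{equation}\label{Eq:super}
v(a+b)\ge v(a)+v(b),\qquad v(ja)=j\,v(a)\quad(j\ge1).
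\end{equation}
Indeed, the inequality holds because $\theta_{a+b}$ occurs in $\theta_a\theta_b$. As $\theta_a$ occurs in $\vp(\theta_{pa})$, we also have $p\,v(a)\ge v(pa)$. This gives the equality when $j$ is a power $q$ of $p$. In general it follows from $v(qa)\ge v(ja)+(q-j)v(a)$ for $q\ge j$. The same argument proves \eqref{Eq:super} for every $w\in\V$.

Superadditive functions of the following kind also appear in work on finite generation, compare \cite{La}.

\begin{lemma}\label{Lem:PL}
Let $M$ be a lattice and $C\subseteq M\otimes\RR$ a rational polyhedral cone of full dimension. Let $f:M\cap C^\circ\to\Z$ satisfy \eqref{Eq:super} and be bounded below by an element of the dual lattice $M^*$. Then $f$ is the minimum of finitely many elements of $M^*$.
\end{lemma}
\begin{proof}
We may assume $f\ge0$. For $a\in M\cap C^\circ$ and $x\in M$, the integers $f(ja+x)-jf(a)$ are defined for large $j$ and are nondecreasing in $j$. They are bounded, since $f(ja+x)+f(j_0a-x)\le(j+j_0)f(a)$ for a fixed large $j_0$. Their limit defines a function $f_a:M\to\Z$ satisfying \eqref{Eq:super}, with $f_a\ge f$ and $f_a(\pm a)=\pm f(a)$.

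Repeat this operation, now on all of $M$, at each vector of a basis in turn. Each step can only increase the function, and the values at $x$ and $-x$ always have sum at most zero. So a step does not change the values at a pair $\pm x$ where this sum is already zero. We end with a superadditive function which takes opposite values at $\pm x$ for all basis vectors $x$. It is therefore a linear form $\ell\in M^*$, with $\ell\ge f$ and $\ell(a)=f(a)$.

Thus $f$ is the pointwise minimum of the set $\{\ell\in M^*\mid\ell\ge f\}$. This set is an ideal in the finitely generated monoid $C^\vee\cap M^*$. So it is finitely generated, and $f$ is the minimum of its generators.
\end{proof}

We identify a simplex $\sigma$ with the standard simplex in $\RR^\sigma$.

\begin{theorem}\label{Thm:NO}
Let $v$ be a compatible flag valuation. The complex $\Delta$ in Theorem~\ref{Thm:main} can be chosen so that there are injective rational linear maps $T_\sigma:\RR^\sigma\to\RR^d$ with the following properties:
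\begin{enumerate}
\item $v(\theta_\gamma)=T_\sigma(\gamma)$ whenever $\supp\gamma=\sigma$.
\item The open simplices $T_\sigma(\sigma^\circ)$, $\sigma\in\Delta$, are pairwise disjoint.
\item $\mathrm{NO}_v$ is the union of the simplices $T_\sigma(\sigma)$ with $\sigma$ maximal. In particular, it is a rational polytope.
\item If $\sigma$ is maximal, then $T_\sigma(M_\sigma)=\Z^d$.
\end{enumerate}
One choice of $\Delta$ works for any given finite set of compatible flag valuations.
\end{theorem}
\begin{proof}
Write $v=(\deg,v_1,\ldots,v_n)$ and consider it on $M_Q\cap C_Q^\circ$. By \eqref{Eq:super} and Lemma~\ref{Lem:PL}, $C_Q^\circ$ is a finite disjoint union of relatively open rational polyhedral cones on which $v_1$ is linear. Since the order is lexicographic, $v_2$ is superadditive on each of them, and the lemma applies again.

Continuing in this way, we partition $\mathcal C$ into finitely many relatively open rational cones on which $v$ is linear. Choose the arrangement in Section~\ref{Sec:SMT} so that they are all unions of open cells. This gives (1), and it can be done for several valuations at once.

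The map $v$ is injective on $\Gamma$ and commutes with taking multiples. So each $T_\sigma$ is injective. Two rational open simplices which meet have a common rational point, so (2) follows as well.

The body $\mathrm{NO}_v$ is the union of all closed simplices $T_\sigma(\sigma)$. It is convex of dimension $n$, so the $n$-dimensional ones suffice. This is (3).

Let $\sigma$ be maximal. Then $T_\sigma(M_\sigma)\subseteq\Z^d$ by (1). Conversely, let $s\in\Z^d$ lie in the open cone over $T_\sigma(\sigma^\circ)$; such points generate $\Z^d$. Choose a finitely generated subsemigroup of $S_v$ which generates $\Z^d$ and contains $s$ in the interior of its cone. It contains $js$ for all large $j$. By (1) and (2), both $js$ and $(j+1)s$ lie in $T_\sigma(M_\sigma)$, and hence so does $s$.
\end{proof}

If the maps $T_\sigma$ agree on common faces, the dissection is a triangulation isomorphic to $\Delta$, as for Grassmann varieties in \cite{FL}. In that case $S_v$ is a finite union of finitely generated monoids, so it is finitely generated. This does not always happen.

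\begin{example}
Split $\mathbb P^2$ by the $(p-1)$-st power of an irreducible nodal cubic $Y$. On the blow-up of the node, the anticanonical divisor consists of the strict transform and the exceptional curve. Let $z_1,z_2$ be their local equations at a point where they cross, and let $z_0$ be a linear form not vanishing at the node. The resulting flag valuation $v$ is compatible.

For $m\ge1$ the forms of degree $m$ restrict to a space of dimension $3m$ on $Y$. No nonzero restriction vanishes to order $3m$ on one branch at the node, since it would vanish on the other branch too. So the face $\{v_1=0\}$ of $S_v$ consists of $0$ and the points $(m,0,j)$ with $0\le j<3m$. It is not finitely generated, and neither is $S_v$.
\end{example}

\subsection{Squarefree initial ideals}
In contrast to flag valuations, the elements of $\V$ give continuous functions on $\mathcal C$.

\begin{lemma}\label{Lem:cont}
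Let $w\in\V$ and let $P$ be a minimal prime of $A$. On all of $\Gamma_P$, the function $a\mapsto w(\theta_a)$ is the minimum of finitely many elements of $M_P^*$.
\end{lemma}
\begin{proof}
By Lemma~\ref{Lem:PL} it agrees on $M_P\cap C_P^\circ$ with such a minimum $\rho$. Let $a\in\Gamma_P$. For $b\in M_P\cap C_P^\circ$ we have $j\,w(\theta_a)+w(\theta_b)\le\rho(ja+b)$ for all $j$. Hence $w(\theta_a)\le\rho(a)$.

Now apply Proposition~\ref{Prop:Dirichlet} to $f=\theta_b$, where $b$ is interior and $tb$ is close to $a$. Since $\theta_{ja}$ occurs in $f'$, we get $w(\theta_a)\ge\rho(tb)-\|w\|$. In the limit, $w(\theta_a)\ge\rho(a)-\|w\|$. Replacing $a$ by its large multiples gives $w(\theta_a)\ge\rho(a)$.
\end{proof}

\begin{theorem}\label{Thm:SR}
Suppose that $S_v$ is saturated in $\Z^d$ for one compatible flag valuation $v$. Then every $\Gamma_\sigma$ is saturated in $M_\sigma$. For some $m$, the Veronese ring $R^{(m)}$ is generated by the $\theta_\gamma$ of degree $m$. In the resulting embedding there is a monomial order for which $X$ and all its compatibly split subvarieties have squarefree initial ideals.
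\end{theorem}
\begin{proof}
Let $P$ be a minimal prime and $a\in M_P\cap C_P$. Choose $j\ge1$ with $\gamma=ja\in\Gamma_P$. By Lemma~\ref{Lem:cont}, $w(\theta_\gamma)\in j\Z$ for all $w\in\V$. By Lemma~\ref{Lem:cone}, $\langle\lambda,v(\gamma)\rangle\in j\Z$ for all lattice points $\lambda$ of an open cone. So $v(\gamma)\in j\Z^d$.

As $S_v$ is saturated, there is $\gamma'\in\Gamma$ with $v(\gamma)=j\,v(\gamma')=v(j\gamma')$. Hence $\gamma=j\gamma'$ and $a\in\Gamma_P$. Thus all $\Gamma_P$, and therefore all $\Gamma_\sigma$, are saturated.

The lattices $M_\sigma$ now restrict correctly to faces, and a dilation of $\Delta$ is a complex of lattice simplices. By the theorem of Knudsen, Mumford and Waterman \cite[Chapter III, Theorem 4.1]{KKMS}, some dilation of such a complex has a regular unimodular triangulation. We obtain an integer $m$ and a subdivision $\Delta'$ whose vertices are the elements of $\Gamma$ of degree $m$. Each element of $\Gamma$ of degree divisible by $m$ is uniquely a sum of vertices of one simplex of $\Delta'$. Regularity gives a function $\Lambda_3$ which is concave over each simplex of $\Delta$, and whose domains of linearity are the cones over the simplices of $\Delta'$.

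Order the values of $\Lambda=(\Lambda_1,\Lambda_2,\Lambda_3)$ lexicographically. By the proof of Theorem~\ref{Thm:main}(2), each $\theta_{\gamma''}$ occurring in $\theta_\gamma\theta_{\gamma'}$ has $\Lambda(\gamma'')>\Lambda(\gamma)+\Lambda(\gamma')$, with one exception. If $\gamma$ and $\gamma'$ lie over a common simplex of $\Delta'$, then $\theta_{\gamma+\gamma'}$ occurs and gives equality.

Consequently the monomials in the vertices which are supported on simplices of $\Delta'$ form a basis of $R^{(m)}$. Every other monomial is a combination of such monomials of larger $\Lambda$-weight. Take a monomial order in which, within each degree, monomials of smaller $\Lambda$-weight are leading. The initial ideal of $X$ is then the Stanley-Reisner ideal of $\Delta'$.

For a homogeneous compatible ideal $I$, the subdivision of $\Delta_I$ is a full subcomplex of $\Delta'$. The variables outside it lie in $I$. By Theorem~\ref{Thm:main}(4) and a comparison of Hilbert functions, adding these variables gives the initial ideal of $\Proj R/I$.
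\end{proof}

The semigroup $S_v$ is always closed under division by $p$ in $\Z^d$. Indeed, if $v(f)=ps$, then $f$ is a multiple of $(z^s)^p$ plus an element of larger value, so $v(\vp(f))=s$. Hence a semigroup which arises from a compatible flag valuation in every positive characteristic is saturated. In a single characteristic this can fail.

\begin{example}
Let $p\ne2$. Consider the toric ring spanned by the monomials $t^mx^ay^b$ with $0\le a\le2m$ and $|b|\le m$. Let $R$ be the ring of invariants of the involution $(x,y)\mapsto(-x,y^{-1})$. As a direct summand of a normal toric ring, $R$ is strongly $F$-regular, and the standard toric splitting preserves it.

The smallest exponent in $t,x,y$ defines a compatible valuation $v$. It is a flag valuation for $R$, with parameters $z_2=(y+y^{-1})^{-1}$ and $z_1=x(y^{-1}-y)z_2$. The invariants $t^mx^a(y^b+(-1)^ay^{-b})$ span $R$. So $S_v$ consists of the points $(m,a,b)$ with $0\le a\le2m$ and $-m\le b\le0$, where $a$ is even if $b=0$. It is not saturated.
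\end{example}

\section{Remarks and outlooks}\label{Sec:outlook}

\subsection{}
Suppose that a torus acts on $R$, preserving the degree, and that $\vp$ maps the weight space of $\chi$ to that of $\chi/p$. Each one-parameter subgroup and its inverse define valuations in $\V$. A basis adapted to all of them consists of weight vectors, and by Theorem~\ref{Thm:main}(2) the weight is linear on each $\Gamma_\sigma$. So the character of every $R/I$ is a sum over the points of $\Gamma$ above $\Delta_I$, as in the path model for Demazure modules \cite{Li}.

\subsection{}
The last question in \cite{FL} asks whether a given triangulation of a Newton-Okounkov polytope comes from a Hodge algebra structure. For compatible flag valuations we obtain a weaker statement of this kind, without assuming that the semigroup is finitely generated. Adding hyperplanes in the proof of Theorem~\ref{Thm:NO} makes the dissection refine any given rational triangulation. In the saturated case, a further refinement comes from a degeneration of $X$ into a union of projective spaces.

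\subsection{}
Strong $F$-regularity enters in Proposition~\ref{Prop:Dirichlet} and in Step 2 of Proposition~\ref{Prop:primes}. It is required only of the ambient variety, so the compatibly split subvarieties may be reducible or non-normal. We do not know whether Corollary~\ref{Cor:SMT} holds for every projective variety with a splitting of full rank. Our construction also does not single out a smallest complex. For flag varieties it would be interesting to compare it with the complex of Lakshmibai-Seshadri paths \cite{Ch,CFL}.

\end{document}
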